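\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Str}{\mathop{\rm Supertr}\nolimits{\cal M}^2}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\title{Mass Formulae for Broken Extended Supersymmetry\\ in Curved Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the quadratic supertrace of gauged $\cN=1,2,3$ supergravity in four dimensions, for general matter couplings and for any value of the potential $V$ and of its gradient. For $\cN=2$, with Abelian or non-Abelian and electric or magnetic gauging, the curvature of the scalar manifold drops out. At a Minkowski vacuum the supertrace is proportional to the Euler number $\chi=2(n_V-n_H+1)$, and its modulus is at most $4|\chi|$ times the mean squared gravitino mass. For $\cN=3$ with $n$ vector multiplets it equals $4(n-1)V$ at every vacuum that breaks all supersymmetries. For $\cN=1$ we add gauge multiplets to the formula of Ferrara and Van Proeyen.
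\end{abstract}

\tableofcontents

\section{Introduction}

The supertrace of the squared masses was computed for rigid supersymmetry in \cite{FGP}, and for $\cN=1$ supergravity in Minkowski space in \cite{CFGV,GRK}. Ferrara and Van Proeyen \cite{FVP} extended it, for chiral multiplets, to points where neither the potential nor its gradient vanishes. Nonlinear realisations were treated in \cite{MY}.

Less is known with extended supersymmetry. The supertrace vanishes at Minkowski vacua of the $\cN=8$ \cite{DZ} and $\cN=4$ \cite{DLNT} theories. For $\cN=2$ there are mass formulae without hypermultiplets \cite{C85}, a supertrace without vector multiplets \cite{GLS}, and scalar mass matrices for Abelian gaugings \cite{CSS1,CSS2}. We have found no formula for the general $\cN=2$ theory, nor for $\cN=3$.

We derive these two formulae at an arbitrary point of the scalar manifold, and also include gauge multiplets in the $\cN=1$ result. The main result is the $\cN=2$ formula (\ref{res2}). Although special K\"ahler and quaternionic geometry both contain arbitrary functions, it involves only the numbers of multiplets and the order parameters of supersymmetry breaking.

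We work with the standard two-derivative theories and put $\kappa=1$. The published results on $\cN=2$ and $\cN=3$ supergravity that we use are stated in Appendix~\ref{app}. In Sec.~\ref{s:BEH} we remove the Goldstinos for any $\cN$. The traces are computed in Sec.~\ref{s:Str}, with the results collected in Sec.~\ref{s:res}. Sec.~\ref{s:concl} discusses their scope.

\section{Super-BEH effect with several Goldstinos}
\label{s:BEH}

\subsection{Lagrangian and supersymmetry identities}

At a given point of the scalar manifold, choose canonically normalised real scalars $\phi^r$ and left-handed fermions $\lambda^I$. With gravitinos $\psi_{\mu A}$, $A=1,\dots,\cN$, the non-derivative terms are
\begin{equation}
e^{-1}{\cal L}=-V+\Big[\tfrac12S^{AB}\bar\psi_{\mu A}\gamma^{\mu\nu}\psi_{\nu B}
-\tfrac12m_{IJ}\bar\lambda^I\lambda^J
+\tfrac1{\sqrt2}F_I^A\,\bar\psi_{A}\cdot\gamma\,\lambda^I+{\rm h.c.}\Big].
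\end{equation}
Supersymmetry of the action implies the following identities \cite{CGP,DF}, written here in the normalisation of \cite{FVP}:
\begin{align}
\bar F^I_AF_I^B&=V\delta_A^B+3\bar S_{AC}S^{CB}, \label{ward}\\
m_{IJ}\bar F^J_A&=2F_I^B\bar S_{BA}+\bar E_{r\,IA}\,\partial_rV, \label{gold}\\
\nabla S^{AB}&=F_I^{(A}E^{|I|B)},\qquad
\nabla F_I^A=m_{IJ}E^{JA}+\bar E_{IB}S^{BA}+K_I^A. \label{flow}
\end{align}
The one-form $E^{IA}=E_r^{IA}d\phi^r$ is the scalar vielbein that appears in $\delta\lambda^I$. It satisfies $\bar E_{IA}E^{IB}=\frac12\delta_A^B\,d\phi^rd\phi^r$ as a symmetric product. The one-form $K_I^A$ is dual to the Killing vector gauged by the vector partner of $\lambda^I$ under the $A$-th supersymmetry. Its squared norm is half the diagonal entry of the vector mass matrix for that partner.

\subsection{Modified mass terms}

A $U(\cN)$ rotation brings $S$ to the form ${\rm diag}(s_A)$ with $s_A\geq0$. By (\ref{ward}) the vectors $F^A$ are then orthogonal, with squared norms
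\begin{equation}
\nu_A^2=V+3s_A^2 .
\end{equation}
The $A$-th supersymmetry is broken when $\nu_A>0$. We denote sums over the broken ones by $\sum'$, and the number of unbroken ones by $\cN_u$.

Consider first an extremum of $V$. The Goldstino $F_I^A\lambda^I$ shifts by a multiple of $\nu_A^2\epsilon^A$. It can therefore be gauged to zero for each broken $A$, for either sign of $V$, and this removes the mixing with the gravitinos. By (\ref{gold}), $m\bar F_A=2s_AF^A$, so $m$ does not connect the Goldstino directions to their orthogonal complement. The physical spin-$1/2$ masses are thus those of
\begin{equation}
M_{IJ}=m_{IJ}-2\sum_A{}'\,\frac{s_A}{\nu_A^2}\,F_I^AF_J^A , \label{M}
\end{equation}
which equals $m$ on the complement and vanishes on the Goldstinos. The same subtraction is used in flat space in \cite{DZ,DLNT}.

Away from an extremum we take (\ref{M}) as a definition. For $\cN=1$ it is the matrix used in \cite{FVP}. For broken $A$, (\ref{gold}) gives $M_{IJ}\bar F_A^J=\bar E_{rIA}\partial_rV$. The first equation in (\ref{flow}) then gives $\bar F_A^IM_{IJ}\bar F_A^J=\nabla_r\bar S_{AA}\,\partial_rV$, with no sum on $A$. Squaring (\ref{M}), we find
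\begin{equation}
\tr mm^\dagger=\tr MM^\dagger+4\sum_A{}'s_A^2+2\,\Gamma,\qquad
\Gamma\equiv\sum_A{}'\,\frac{\nabla_r(\bar SS)_A{}^A\,\partial_rV}{V+3s_A^2}. \label{mM}
\end{equation}

\section{Supertrace formulae}
\label{s:Str}

\subsection{Definition of the supertrace}

As in \cite{FVP}, masses are the parameters in the Lagrangian, and gravitinos of unbroken supersymmetries are not counted:
\begin{equation}
\Str=\tr{\cal M}_0^2+3\tr{\cal M}_1^2-2\tr MM^\dagger-4\sum_A{}'s_A^2 .
\end{equation}
Here $\tr{\cal M}_0^2=\nabla_r\partial_rV$. At an extremum the Goldstone bosons do not contribute to this trace. It is convenient to introduce
\begin{equation}
Q=\tr{\cal M}_0^2+3\tr{\cal M}_1^2-2\tr mm^\dagger+4\tr SS^\dagger , \label{Q}
\end{equation}
which is smooth on the whole scalar manifold. An unbroken supersymmetry has $s_A^2=-V/3$, so (\ref{mM}) gives
\begin{equation}
\Str=Q+\tfrac43\,\cN_uV+4\,\Gamma . \label{master}
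\end{equation}
It remains to compute $Q$. No stationarity condition will be used for this. Notation introduced in each of the next three subsections is local to it.

\subsection{Calculation for $\cN=1$ with gauge multiplets}

Take $N$ chiral multiplets with metric $g_{\alpha\bar\beta}$, a gauge kinetic matrix $f_{ab}$ and moment maps $\cP_a$. Define
\begin{equation}
h_{ab}=\Re f_{ab},\quad D^a=h^{ab}\cP_b,\quad F_\alpha={\rm e}^{{\cal K}/2}\nabla_\alpha W,\quad
u_{\alpha a}=\partial_\alpha\cP_a,\quad v_{\alpha a}=\partial_\alpha f_{ab}D^b .
\end{equation}
Norms are taken with $g$ and $h$. From \cite[Ch.~18]{book},
\begin{gather}
V=|F|^2-3|m_{3/2}|^2+V_D,\qquad V_D=\tfrac12D^a\cP_a,\qquad \tr{\cal M}_1^2=2|u|^2,\nonumber\\
m_{\alpha a}=i\sqrt2\,\big(u_{\alpha a}-\tfrac14v_{\alpha a}\big),\qquad
m_{ab}=-\tfrac12\bar F^\alpha\partial_\alpha f_{ab}.
\end{gather}
With $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ we have $\tr{\cal M}_0^2=2\Delta V$, and
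\begin{align}
\Delta(V-V_D)&=(N-1)|F|^2-2N|m_{3/2}|^2+|m_{\alpha\beta}|^2
-\bar F^\alpha F^{\bar\beta}\partial_\alpha\partial_{\bar\beta}\ln\det g,\nonumber\\
\Delta V_D&=D^a\Delta\cP_a+\big|u-\tfrac12v\big|^2 .
\end{align}
The first line is the result of \cite{FVP}. The second follows from $\partial_{\bar\beta}D^a=h^{ab}(\bar u-\frac12\bar v)_{\bar\beta b}$. Now use
\begin{equation}
\big|u-\tfrac12v\big|^2+3|u|^2-4\big|u-\tfrac14v\big|^2=\Re(\bar u\cdot v),\qquad
|m_{ab}|^2=-\bar F^\alpha F^{\bar\beta}\partial_\alpha\partial_{\bar\beta}\ln\det h .
\end{equation}
This gives
\begin{equation}
\tfrac12Q=(N-1)\big(V-V_D+|m_{3/2}|^2\big)
+\bar F^\alpha F^{\bar\beta}\partial_\alpha\partial_{\bar\beta}\ln\frac{\det h}{\det g}
+D^a\Delta\cP_a+\Re(\bar u\cdot v). \label{Q1}
\end{equation}

\subsection{Calculation for $\cN=2$}

Take $n_V$ vector multiplets and $n_H$ hypermultiplets, in the notation of Appendix~\ref{app:2}. A dot contracts symplectic indices. The order parameters are
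\begin{equation}
p=|P^x\cdot\cV|^2,\qquad d=|P^x\cdot U_i|^2,\qquad a=|k^u\cdot\cV|^2,\qquad w=|k^i\cdot\bar\cV|^2 , \label{order}
\end{equation}
in terms of which
\begin{equation}
V=w+4a+d-3p,\qquad \tr SS^\dagger=2p . \label{V2}
\end{equation}
Thus $p$ is the mean squared gravitino mass. The terms $d$ and $w$ come from the $SU(2)$ triplet and singlet parts of the gaugino shift, and $4a$ from the hyperino shift. The masses depend also on
\begin{equation}
b=|k^u\cdot U_i|^2,\quad c=|C_{ijk}\,P^x\cdot\bar U^k|^2,\quad \tau=|t_{uv}\cdot\cV|^2,\quad
Y_{ij}=\partial_i\cP\cdot U_j .
\end{equation}
We write $Y_\pm$ for the symmetric and antisymmetric parts of $Y$.

With $\Delta_V=g^{i\bar\jmath}\partial_i\partial_{\bar\jmath}$ and $\Delta_H=h^{uv}\nabla_u\partial_v$, the scalar trace is
\begin{equation}
\tr{\cal M}_0^2=2\Delta_VV+\tfrac12\Delta_HV .
\end{equation}
The relations (\ref{special}) and (\ref{quat}) give directly
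\begin{align}
\Delta_Vp&=n_Vp+d, & \Delta_Hp&=8n_Hp+24a,\nonumber\\
\Delta_Vd&=n_Vp+d+2c, & \Delta_Hd&=8n_Hd+24b,\nonumber\\
\Delta_Va&=n_Va+b, & \Delta_Ha&=2\tau+2n_Hp+4(n_H+2)a, \label{lap2}
\end{align}
and $\Delta_Hw=0$.

\paragraph{The non-Abelian term.}
To find $\Delta_Vw$ we need the constraints on the gauging. Write $X(\alpha;\beta,\gamma)=X_{MNP}\alpha^M\beta^N\gamma^P$. This is symmetric in its last two arguments, and its cyclic sum vanishes. Differentiating (\ref{moment}) gives
\begin{gather}
X(\,\cdot\,;\cV,U_i)=0,\qquad X(\,\cdot\,;U_i,U_j)=-iC_{ijk}\partial^k\cP,\qquad
\partial_i\cP=X(\,\cdot\,;U_i,\bar\cV),\nonumber\\
\nabla_i\partial_j\cP=0,\qquad \nabla^j\partial_i\cP=\delta_i^j\cP+X(\,\cdot\,;U_i,\bar U^j). \label{Xid}
\end{gather}
The cyclic identity implies $\cP\cdot\cV=-\frac12X(\bar\cV;\cV,\cV)=0$. Put $\rho_i=\cP\cdot U_i$ and $\tilde Y^j{}_i=\partial^j\cP\cdot U_i$. The derivatives of $\cP\cdot\cV=0$ are
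\begin{equation}
\partial^i\cP\cdot\cV=0,\qquad \partial_i\cP\cdot\cV=-\rho_i,\qquad 2Y_{(ij)}=-iC_{ijk}\bar\rho^k .
\end{equation}
Hence
\begin{equation}
w=|\rho|^2,\qquad \nabla_j\rho_i=-Y_{ij},\qquad \nabla^j\rho_i=\tilde Y^j{}_i ,
\end{equation}
and
\begin{equation}
\bar\rho^iX(\bar U^j;U_i,U_j)=-iC_{ijk}\bar\rho^i\bar Y^{kj}=2|Y_+|^2 . \label{Yplus}
\end{equation}
Define $\sigma=\bar\rho^iX(U_j;\bar U^j,U_i)$. A further derivative, with (\ref{Xid}), gives
\begin{align}
\bar\rho^i\nabla^j\nabla_j\rho_i&=(n_V-1)w-\sigma,\nonumber\\
\bar\rho^i\nabla_j\nabla^j\rho_i&=n_Vw+\bar\rho^iX(U_i;U_j,\bar U^j)-2|Y_+|^2
=n_Vw-\sigma-4|Y_+|^2 .
\end{align}
The last step uses the cyclic identity and (\ref{Yplus}). Therefore
\begin{equation}
\Delta_Vw=|Y|^2+|\tilde Y|^2+(2n_V-1)w-4|Y_+|^2-2\Re\sigma . \label{lapw0}
\end{equation}

The quadratic constraints (\ref{quad}) eliminate $\tilde Y$ and $\sigma$. In them we may replace $\Omega^{MN}$ by $\cU^{MN}-\cU^{NM}$. The constraint $\Omega^{MN}\partial_i\cP_M\partial^i\cP_N=0$ becomes
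\begin{equation}
\cU^{MN}\partial_i\cP_M\partial^i\cP_N=|Y|^2=w+|\tilde Y|^2=\cU^{NM}\partial_i\cP_M\partial^i\cP_N . \label{loc}
\end{equation}
Since $\Omega^{QP}\cP_P\propto U_i^Q\bar\rho^i-\bar U^{iQ}\rho_i$, the constraint $\Omega^{MN}X_{MN}{}^P\cP_P=0$ becomes
\begin{align}
0&=\Re\,\bar\rho^i\big[X(\bar\cV;\cV,U_i)-X(\cV;\bar\cV,U_i)+X(U_j;\bar U^j,U_i)-X(\bar U^j;U_j,U_i)\big]\nonumber\\
&=w+\Re\sigma-2|Y_+|^2 .
\end{align}
Inserting both in (\ref{lapw0}) leaves
\begin{equation}
\Delta_Vw=2n_Vw+2|Y_-|^2-6|Y_+|^2 . \label{lapw}
\end{equation}

\paragraph{The traces.}
The scalar trace follows from (\ref{V2}), (\ref{lap2}) and (\ref{lapw}). The vector trace follows from (\ref{vec2}) and (\ref{loc}), and the fermion trace from (\ref{ferm2}):
\begin{align}
\tr{\cal M}_0^2={}&4\tau+20b+4c+4|Y_-|^2-12|Y_+|^2\nonumber\\
&+4n_Vw+(8n_V+8n_H-20)a+4(n_H-1)d-(4n_V+8n_H)p,\nonumber\\
\tr{\cal M}_1^2={}&4\big(a+b+|Y_+|^2+|Y_-|^2\big),\nonumber\\
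\tr mm^\dagger={}&2\tau+16b+2c+8|Y_-|^2 . \label{traces2}
\end{align}
In the combination (\ref{Q}) the five quantities $\tau$, $b$, $c$ and $|Y_\pm|^2$ all cancel:
\begin{align}
Q&=4n_Vw+8(n_V+n_H-1)a+4(n_H-1)d-4(n_V+2n_H-2)p\nonumber\\
&=2(n_V+n_H-1)V+2(n_V-n_H+1)(w+p-d). \label{Q2}
\end{align}

\subsection{Calculation for $\cN=3$}

Take $n$ vector multiplets. The gauging is described by the traceless tensor $T_{ab}{}^c$ of Appendix~\ref{app:3}, where $a=(A,i)$ and $i=1,\dots,n$. Define
\begin{gather}
\alpha_A=T_{AB}{}^B=-T_{Ai}{}^i,\qquad \gamma_i=T_{iA}{}^A=-T_{ij}{}^j,\\
x_1=|T_{AB}{}^C|^2,\quad x_2=|T_{AB}{}^i|^2,\quad x_3=|T_{Ai}{}^B|^2,\quad
x_4=|T_{Ai}{}^j|^2,\quad x_5=|T_{ij}{}^A|^2,\nonumber
\end{gather}
where the norms sum over all values of the indices. The shifts (\ref{shift3}), the trace of (\ref{ward}) and the masses (\ref{mass3}) give
\begin{align}
\tr SS^\dagger&=2x_1-2|\alpha|^2,\nonumber\\
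3V&=-6x_1+2x_2+4x_3+7|\alpha|^2-|\gamma|^2,\nonumber\\
\tr{\cal M}_1^2&=2(x_2+x_3+x_4+x_5),\nonumber\\
\tr mm^\dagger&=4x_2+8x_4+8x_5+(2n+8)|\alpha|^2+2|\gamma|^2 . \label{traces3}
\end{align}

Let $\Delta=\frac12\nabla_r\nabla_r$. For any tensor $t$ we have $\Delta|t|^2=|\nabla_rt|^2+\Re(\bar t\,\nabla_r\nabla_rt)$. Evaluating the two terms with (\ref{dT}), and bracketing them separately, gives
\begin{align}
\Delta x_1&=\big[3x_2+4x_3\big]+\big[3nx_1+4|\alpha|^2\big],\nonumber\\
\Delta x_2&=\big[nx_1+4x_4+4|\alpha|^2\big]+\big[(2n+3)x_2\big],\nonumber\\
\Delta x_3&=\big[nx_1+3x_4+3x_5+2|\alpha|^2\big]+\big[(2n+1)x_3+2|\gamma|^2\big],\nonumber\\
\Delta|\alpha|^2&=\big[x_2+x_3+|\gamma|^2\big]+\big[(3n+4)|\alpha|^2\big],\nonumber\\
\Delta|\gamma|^2&=\big[x_4+x_5+(n-2)|\alpha|^2\big]+\big[(2n+7)|\gamma|^2\big].
\end{align}
The scalar trace is then
\begin{equation}
\tr{\cal M}_0^2=2\Delta V=4nV+\tfrac23\big[-5x_2-13x_3+19x_4+11x_5+(6n+22)|\alpha|^2+8|\gamma|^2\big].
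\end{equation}
Combining it with (\ref{traces3}),
\begin{equation}
Q=4(n-1)V-\tfrac83\,(x_2-x_3-x_4+x_5).
\end{equation}
The last bracket vanishes by the locality constraint (\ref{loc3}), so that
\begin{equation}
Q=4(n-1)V . \label{Q3}
\end{equation}

\subsection{Results}
\label{s:res}

Equation (\ref{master}), with (\ref{Q1}), (\ref{Q2}) or (\ref{Q3}), gives the supertrace at every point of the scalar manifold.

For $\cN=1$ without gauge multiplets it reduces to the result of \cite{FVP}. In the notation used there, the gradient term in $\frac12\Str$ is $\frac2X(V_\alpha\bar{\cal G}^\alpha+{\rm c.c.})$. This agrees with the scalar trace computed in that paper, but is twice the term printed in its final formula.

For $\cN=2$ we have
\begin{equation}
\boxed{\ \Str=2(n_V+n_H-1)\,V+\chi\,(w+p-d)+\tfrac43\cN_uV+4\Gamma\ } \label{res2}
\end{equation}
with
\begin{equation}
\chi=2(n_V-n_H+1).
\end{equation}
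For $\cN=3$ we have
\begin{equation}
\boxed{\ \Str=4(n-1)\,V+\tfrac43\cN_uV+4\Gamma\ } \label{res3}
\end{equation}
At an extremum $\Gamma=0$. The term with $\cN_u$ is present only in anti-de Sitter space with some unbroken supersymmetry. In particular, the $\cN=3$ supertrace vanishes at every Minkowski vacuum.

\paragraph{Minkowski vacua of $\cN=2$.}
Here $w+4a+d=3p$ with all terms non-negative. Therefore
\begin{equation}
\Str=\chi\,(w+p-d),\qquad -2p\leq w+p-d\leq4p . \label{mink}
\end{equation}
The modulus of the supertrace is thus at most $4|\chi|p$, however strongly the scalar manifold is curved. This differs from $\cN=1$, where (\ref{Q1}) contains the Ricci tensor. For $n_H=n_V+1$ the supertrace vanishes at all Minkowski vacua, for every geometry and every gauging.

For $n_V\geq1$ the condition $\chi=0$ is also necessary for this property. Take a cubic prepotential and quaternionic hyperbolic space. Let the vector $A^0$ gauge a $U(1)$ in the $SU(2)$ isotropy group of a point; for $n_H=0$ use a constant $P^x_0$. This is a Scherk--Schwarz model \cite{SS}. It has $w=0$, and the no-scale identity of cubic prepotentials gives $d=3p$. Hence $V=4a\geq0$, and the fixed point is a Minkowski vacuum with $p>0$ and $\Str=-2\chi p$.

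\paragraph{Checks.}
We compare with four cases where the answer can be found otherwise.
\begin{enumerate}
\item In the Scherk--Schwarz vacuum the massive fields are $4n_H$ real scalars, $2(n_V-1)$ spin-$1/2$ fields and two gravitinos. All have squared mass $p$, and their supertrace is $4(n_H-n_V-1)p=-2\chi p$.

\item Suppose that one of two supersymmetries is unbroken in Minkowski space. In a suitable $SU(2)$ frame, the vanishing of its gravitino and gaugino shifts gives
\[
P^3\cdot\cV=0,\quad P^2\cdot\cV=\pm iP^1\cdot\cV,\quad
|P^3\cdot U_i|^2=w,\quad P^2\cdot U_i=\pm iP^1\cdot U_i .
\]
Locality, $\cU^{[MN]}P_M^1P_N^2=0$, then implies $|P^1\cdot U_i|=|P^1\cdot\cV|$. Hence $d=p+w$ and (\ref{mink}) vanishes, as the residual supersymmetry requires.

\item In a fully supersymmetric anti-de Sitter vacuum, (\ref{res2}) and (\ref{res3}) both give $\frac23V$ for each real scalar. This is the value found for chiral multiplets in \cite{FVP}.

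\item Take $n_V=n_H=1$ with one gauged isometry, and put $V=\varepsilon p$ and $4a=yp$. The scalar masses computed in \cite{CSS1} have trace
\[
\tr{\cal M}_0^2=\big[(y-2-\varepsilon)(y-4-4\varepsilon)+2(y-2)(y+\varepsilon)\big]p .
\]
In this model $b=ad/p$, and stationarity gives $c=(y-2)^2p$ and $\tau=(y-1-\varepsilon)^2p$. Then $\tr{\cal M}_1^2=y(4+\varepsilon-y)p$ and $\tr MM^\dagger=2(1+\varepsilon)^2p$. The supertrace is $(2y-4)p$, which is $2V+2(p-d)$, in agreement with (\ref{res2}).
\end{enumerate}

\section{Concluding remarks}
\label{s:concl}

We have computed the quadratic supertrace of the matter-coupled $\cN=1,2,3$ theories in de Sitter, Minkowski and anti-de Sitter space, and away from extrema. Together with the $\cN=4$ result of \cite{DLNT}, this gives it at Minkowski vacua for every $\cN$ that admits matter multiplets. The $\cN=1$ formula is a direct combination of the flat-space result of \cite{CFGV} with the method of \cite{FVP}. The substantial additions are (\ref{res2}) and (\ref{res3}).

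Our masses are Lagrangian parameters. Other conventions in curved space add a multiple of $V$ to the squared mass of each field of a given spin. At an extremum they change only the coefficient of $V$ in our results. The term $\Gamma$ depends on the choice (\ref{M}), which we made to agree with \cite{FVP}. The identities for $Q$ do not depend on that choice.

At a Minkowski vacuum the supertrace multiplies the quadratic divergence of the one-loop potential. This divergence is therefore absent for $\cN=3$, and for $\cN=2$ with $\chi=0$. We make no claim about loops in curved space, where the curvature contributes further terms.

In type IIA theory on a Calabi--Yau threefold, $n_V=h^{1,1}$ and $n_H=h^{2,1}+1$, so $\chi$ is the Euler number. In type IIB it is minus the Euler number. For threefolds with $h^{1,1}=h^{2,1}$ the supertrace thus vanishes at every Minkowski vacuum of every gauging of the $\cN=2$ effective theory. It does so even after corrections to the two scalar geometries are included. This statement concerns the supergravity fields, and not the Kaluza--Klein or string modes.

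\appendix
\section{Notation for the extended theories}
\label{app}

\subsection{$\cN=2$}
\label{app:2}

We follow \cite{A96,DF}, in the symplectic covariant form of \cite{ACDRT}. Any gauging can be made electric by a choice of symplectic frame \cite{dWST}. In such a frame the bosonic kinetic terms are
\begin{equation}
-g_{i\bar\jmath}D_\mu z^iD^\mu\bar z^{\bar\jmath}-h_{uv}D_\mu q^uD^\mu q^v
+\tfrac14{\cal I}_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\Sigma\mu\nu},
\end{equation}
where ${\cal I}$ is the imaginary part of the period matrix. Indices are raised with $g$, as in $\bar U^i=g^{i\bar\jmath}\bar U_{\bar\jmath}$ and $\partial^i=g^{i\bar\jmath}\partial_{\bar\jmath}$. The symplectic section $\cV^M$ obeys
\begin{equation}
\nabla_i\cV=U_i,\quad \nabla^i\cV=0,\quad \nabla_iU_j=iC_{ijk}\bar U^k,\quad
\nabla^iU_j=\delta^i_j\cV,\quad \nabla^lC_{ijk}=0 . \label{special}
\end{equation}
The matrix $\cU^{MN}=\bar\cV^M\cV^N+U_i^M\bar U^{iN}$ has electric block $-\frac12{\cal I}^{-1}$. Its antisymmetric part is a non-zero multiple of the symplectic form $\Omega^{MN}$.

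The gauge generators satisfy $X_{MNP}=X_{MPN}$ and $X_{(MNP)}=0$. Up to an overall sign of $X$, they determine the real moment maps and the Killing vectors by
\begin{equation}
X_{MNP}\cV^N\cV^P=0,\qquad \cP_M=X_{MNP}\cV^N\bar\cV^P,\qquad k_M^i=i\,\partial^i\cP_M . \label{moment}
\end{equation}
The Killing vectors and all moment maps are linear in the embedding tensor $\Theta_M$. This tensor obeys the locality constraint, and the equivariance relation $X_{MN}{}^P\cP_P\propto g_{i\bar\jmath}k^i_{[M}\bar k^{\bar\jmath}_{N]}$ holds. Thus
\begin{equation}
\Omega^{MN}\Theta_M\otimes\Theta_N=0,\qquad \Omega^{MN}X_{MN}{}^P\cP_P=0 . \label{quad}
\end{equation}

On the quaternionic manifold, with complex structures $J^x$, each Killing vector $k^u_M$ and its moment map $P^x_M$ satisfy \cite{GLS}
\begin{align}
\nabla_uP^x&=2J^x_{uv}k^v, & \nabla_uk_v&=\tfrac12P^xJ^x_{uv}+t_{uv},\nonumber\\
\nabla^u\nabla_uP^x&=4n_HP^x, & \nabla^u\nabla_uk_v&=2(n_H+2)k_v . \label{quat}
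\end{align}
Here $t_{uv}$ is the $\mathfrak{sp}(n_H)$ part, which is orthogonal to the $J^x$. For $n_H=0$ the $P^x_M$ are constants and $k^u=0$.

The kinetic terms give
\begin{equation}
\tr{\cal M}_1^2=4\,\cU^{(MN)}\big(\partial_i\cP_M\partial^i\cP_N+h_{uv}k^u_Mk^v_N\big). \label{vec2}
\end{equation}
The fermion masses are those of \cite[(4.14)--(4.16)]{DF}. For canonically normalised hyperinos and gauginos they read, up to phases,
\begin{gather}
m^{\alpha\beta}=\epsilon_{AB}\,e^{\alpha A}_ue^{\beta B}_v\,t^{uv}\cdot\cV,\qquad
m^\alpha{}_{iB}=2\sqrt2\,e^\alpha_{Bu}\,k^u\cdot U_i,\nonumber\\
m_{iA,jB}=2\epsilon_{AB}Y_{[ij]}+(\sigma^x)_{AB}\,C_{ijk}\,P^x\cdot\bar U^k , \label{ferm2}
\end{gather}
where $e^{\alpha A}_u$ is the orthonormal quaternionic vielbein. Their squared norms are $2\tau$, $8b$ and $8|Y_-|^2+2c$. The second block occurs twice in $m$.

\subsection{$\cN=3$}
\label{app:3}

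The scalar manifold is $SU(3,n)/S(U(3)\times U(n))$ \cite{CCDFFM}. The embedding tensor is a traceless $SU(3,n)$ tensor, antisymmetric in its two lower indices, together with its conjugate \cite{Trig,FGRTV}. Dressed with the coset representative it becomes $T_{ab}{}^c$, and
\begin{equation}
\nabla T_{ab}{}^c=\omega_a^dT_{db}{}^c+\omega_b^dT_{ad}{}^c-\omega_d^cT_{ab}{}^d . \label{dT}
\end{equation}
The only non-zero components of the vielbein $\omega$ are $\omega_A^i$ and its conjugate $\omega_i^A$, with $\omega_A^i\omega_i^A=\frac12d\phi^rd\phi^r$.

The Killing one-forms are $\xi_a=T_{ab}{}^c\omega_c^b$, and we normalise $T$ by $\tr{\cal M}_1^2=2\sum_a|\xi_a|^2$. With $\eta_a=+1$ for $a=A$ and $\eta_a=-1$ for $a=i$, locality reads $\sum_a\eta_a\,\xi_a\wedge\bar\xi^a=0$. Its trace with the K\"ahler form is
\begin{equation}
\sum_a\eta_a\big(|T_{aC}{}^i|^2-|T_{ai}{}^C|^2\big)=x_2-x_3-x_4+x_5=0 . \label{loc3}
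\end{equation}

The gravitino mass matrix and the shifts are those of \cite{Trig,FGRTV}, in the normalisation fixed by (\ref{flow}). One has $S^{AB}=\epsilon^{CD(A}T_{CD}{}^{B)}$. For the triplet gauginos, the singlet gauginos and the dilatino, respectively,
\begin{align}
F_{iB}^A&=2T_{iB}{}^A-\delta_B^A\gamma_i, & E^{iB,A}&=\epsilon^{CBA}\omega_C^i, & K_{iB}^A&=\delta_B^A\,\xi_i,\nonumber\\
F^{iA}&=\epsilon^{ABC}T_{BC}{}^i, & E_i^A&=-\omega_i^A, & K^{iA}&=0,\nonumber\\
F_0^A&=\bar\alpha^A, & E^{0A}&=0, & K_0^A&=\bar\xi^A . \label{shift3}
\end{align}
Using (\ref{dT}) and $2T_{CB}{}^A=\epsilon_{CBD}S^{DA}-\delta_C^A\alpha_B+\delta_B^A\alpha_C$, one verifies the first equation in (\ref{flow}) and finds
\begin{align}
\nabla F_{iB}^A&=\epsilon_{CBD}\,\omega_i^CS^{DA}+\delta_B^A\,\xi_i
+2\epsilon_{BDE}T_{ij}{}^E\,E^{jD,A}+\big(\delta_i^j\alpha_B-2T_{Bi}{}^j\big)E_j^A,\nonumber\\
\nabla F^{iA}&=-\omega_C^iS^{CA}+\big(\delta_j^i\alpha_D-2T_{Dj}{}^i\big)E^{jD,A},\nonumber\\
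\nabla\alpha_A&=\xi_A+\gamma_i\,\omega_A^i-2T_{AC}{}^i\,\omega_i^C .
\end{align}
These have the form of the second equation in (\ref{flow}), and determine the masses:
\begin{equation}
m_{iB,jD}=2\epsilon_{BDE}T_{ij}{}^E,\quad m_{iB}{}^j=\delta_i^j\alpha_B-2T_{Bi}{}^j,\quad
m_0{}^i=-\bar\gamma^i,\quad m_{0,iB}=-\epsilon_{BCD}\bar T^{CD}{}_i . \label{mass3}
\end{equation}
The block between two singlet gauginos is zero. The remaining entry $m_{00}$ vanishes because $T$ contains no singlet of $SU(3)\times U(n)$. The squared norms of the four blocks in (\ref{mass3}) are $8x_5$, $4x_4+(n+4)|\alpha|^2$, $|\gamma|^2$ and $2x_2$. The last three occur twice in $m$.

\end{document}
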